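\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{THEOREM}
\newtheorem{prop}{PROPOSITION}
\newtheorem{lem}{LEMMA}
\newtheorem{rem}{REMARK}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\dist{dist}
\def\E{\mathcal E}
\def\wt{\widetilde}

\begin{document}
\title{Asymptotics of the Meixner Polynomials,\\ Uniformly in Both Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain complete large-$n$ expansions of the Meixner polynomials $M_n(x;\beta,c)$ for all complex $x$, all $\beta>0$ and all $0<c<1$. The error constants depend on none of these quantities, so the parameters may vary with $n$ in any way. For each $(\beta,c)$ three formulas cover the plane. They involve elementary functions, a Bessel function and Kummer's function. The error of the leading approximation is $O(1/n)$, and this order is attained. The main step is to follow contiguous relations along a flow that carries the polynomial to its confluent limit.
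\end{abstract}

\section{Introduction}

Let $\beta>0$ and $0<c<1$, and write $F={}_2F_1$. The Meixner polynomials
\[
M_n(x;\beta,c)=F(-n,-x;\beta;1-1/c)
\]
are orthogonal on $\{0,1,2,\dots\}$ with weight $(\beta)_kc^k/k!$. Their monic versions $\pi_n(x)=(\beta)_n(1-1/c)^{-n}M_n(x;\beta,c)$ satisfy
\begin{equation}\label{rec}
x\pi_n=\pi_{n+1}+\frac{n+(n+\beta)c}{1-c}\pi_n+\frac{n(n+\beta-1)c}{(1-c)^2}\pi_{n-1}.
\end{equation}

For fixed parameters the large-$n$ behavior is well understood. Maejima and Van Assche \cite{MV} treated negative $x$. Jin and Wong \cite{JW} found complete expansions for $x/n$ in compact subsets of $(0,\infty)$. Wang and Wong \cite{WW1} covered the complex plane with error $O(1/n)$ for fixed $c$ and fixed $1\le\beta<2$, and later reduced the number of regions to two \cite{WW2}. Particular scaling regimes have also been studied. Johansson \cite{Jo} analyzed the right edge for $\beta$ proportional to $n$. Aptekarev and Tulyakov \cite{AT1,AT2} studied limits of the Christoffel--Darboux kernel, including one that gives the discrete Bessel kernel. We know of no earlier result that is uniform over the whole parameter range.

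Theorem \ref{main} below is such a result. It gives expansions to every order on the whole set
\[
(x,\beta,c)\in\mathbb C\times(0,\infty)\times(0,1),
\]
and the remainder after $K$ correction terms is $O(n^{-K-1})$ with a constant depending only on $K$. This range contains the Charlier, Laguerre and Hermite limits, the collapse of the oscillatory interval as $c\to0$, and the transition at which the saturated interval disappears.

We regard $c$ as the independent variable, as Dunster \cite{Du2} did with the parameter of the Charlier polynomials. For those polynomials, a Bessel approximant of order $x-n$ goes back to Bo and Wong \cite{BW}. For Whittaker approximants to Jacobi polynomials, see \cite{Du1}. The Liouville transformation and the expansions of Sections 3 and 4 are of classical type \cite{Ol}, and our ladder relations are factorizations in the sense of Infeld and Hull \cite{IH}. What appears to be new is the way the error is controlled near the turning points. We raise the degree one unit at a time and move $c$ so that each step is the identity up to $O(n^{-2})$. The product of these steps converges, and no estimates for the approximating special functions are needed.

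Section 2 fixes the notation and the regions. Sections 3 and 4 treat the two regions where elementary functions suffice. Section 5 introduces the ladders, Section 6 the flow, and Section 7 the passage to the confluent limit. The main theorem is in Section 8, and Section 9 relates it to earlier results.

\section{The Turning Points and the Regions}

Put
\[
N=n+\tfrac12,\quad X=x+\tfrac12,\quad \mu=\beta-1,\quad \nu=X-N,\quad S=X+N+\mu,\quad \chi=\frac{c(N+\mu)}N,
\]
\[
m(s)=\frac{s+c(s+\mu)}{1-c},\qquad r(s)^2=\frac{cs(s+\mu)}{(1-c)^2},\qquad D(s)=(X-m(s))^2-4r(s)^2 .
\]
Then (\ref{rec}) reads $\pi_{k+1}=(X-m(k+\frac12))\pi_k-r(k)^2\pi_{k-1}$. The {\it turning points} are the zeros $X_\pm=N(1\pm\sqrt\chi)^2/(1-c)$ of $D(N)$. We need several forms of $P:=(1-c)^2D(N)$:
\begin{equation}\label{P}
\begin{split}
P&=(cS-\nu)^2-4cN(N+\mu)=((1-c)S-\mu)^2-4(1-c)NX\\
&=\nu^2(1-c)+\mu^2c-S^2c(1-c).
\end{split}
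\end{equation}
Let $\Sigma=[0,X_+]$ if $\chi\le1$ and $\Sigma=[X_-,X_+]$ if $\chi>1$. Its length $\ell$ is comparable to $N(1+\sqrt\chi)/(1-c)$.

Two small absolute constants will be chosen: $\chi_0\le1/16$ in Proposition \ref{small}, and then $\varepsilon\le1/12$ in Lemma \ref{flow}. Cut $\Sigma$ into a left interval $\Sigma^-$ and a right interval $\Sigma^+$, at $m(N)$ if $\chi\ge\chi_0$ and at $N/2$ if $\chi<\chi_0$. The three regions are
\[
\Omega^\pm=\{X:\dist(X,\Sigma^\pm)<\varepsilon\ell\},\qquad \Omega^\infty=\{X:\dist(X,\Sigma)\ge\varepsilon\ell\}.
\]
If $\chi<\chi_0$, then $\ell\le2N$, and so $|X|\le2N/3$ on $\Omega^-$.

Throughout, $n$ exceeds an absolute constant. The letters $C,\delta$ denote positive constants that may change from line to line. They, and the constants in $O$ and $\asymp$, depend at most on the order of the term under consideration. The symbol $\E$ denotes any function with a {\it uniform complete expansion}. This means that there are functions $E_j(N,X,\mu,c)$, homogeneous of degree $-j$ in $(N,X,\mu)$, such that
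\begin{equation}\label{E}
E_j=O(n^{-j}),\qquad \E=\sum_{j=1}^KE_j+O(n^{-K-1})\quad\text{for every }K\ge0 .
\end{equation}
In particular $\E=O(1/n)$ with an absolute constant.

\section{The Outer Region}

Let $\lambda(s)$ be the root of larger modulus of $\lambda^2-(X-m(s))\lambda+r(s)^2=0$, and set
\[
Y(s)=D(s)^{-1/4}\exp\int_0^s\log\lambda(s')\,ds',\qquad D^{1/4}:=\lambda^{1/2}(1-r^2/\lambda^2)^{1/2}.
\]

\begin{prop}\label{outer}
For $X\in\Omega^\infty$ we have $\pi_n(x)=Y(N)(1+\E)$.
\end{prop}

\begin{proof}
Let $d=\dist(X,\Sigma)$. For $1\le s\le N$, the zeros of $D(s)$ in $X$ are $(\sqrt s\pm\sqrt{c(s+\mu)})^2/(1-c)$. They lie in $\Sigma$, because the larger one increases with $s$, while the smaller one is nonnegative and decreases if $\chi>1$. Since $|r|\le C\ell\le Cd$, it follows that
\begin{equation}\label{lam}
|D|\asymp d^2,\qquad|\lambda|\asymp d,\qquad|r^2/\lambda^2|\le1-\delta .
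\end{equation}
For $|s|\le2N$ we have $m'=O(\ell/N)$ and $(r^2)'=O(\ell^2/N)$. Hence $\lambda$ is holomorphic, and (\ref{lam}) persists, within distance $\delta N$ of $[0,N]$. For such $s$ and $|h|\le\delta N$, define
\[
e_\pm=\Big(\frac{D(s)}{D(s\pm h)}\Big)^{1/4}\exp\Big(\pm\int_0^1\log\lambda(s\pm h\theta)\,d\theta\Big),
\]
\[
p=r(s-\tfrac h2)^2\,\frac{e_-}{e_+},\qquad g=\frac{X-m(s)}{e_+}-1-p .
\]
These are holomorphic in $(s,h)$, and $p,g$ are bounded. At $h=0$ we have $p=r^2/\lambda^2$. With $\hat\lambda=r^2/\lambda$,
\[
e_+(1+p)=\lambda+\hat\lambda+h\Big[\frac{(\lambda-\hat\lambda)'}2-\frac{(\lambda-\hat\lambda)D'}{4D}\Big]+O(dh^2/N^2).
\]
The bracket vanishes because $(\lambda-\hat\lambda)^2=D$. Thus $g=O(h^2/N^2)$.

The values $\varphi(k+\frac12)=\pi_k/Y(k+\frac12)$ satisfy, with $h=1$,
\begin{gather}
\varphi(s+h)-\varphi(s)=p\,[\varphi(s)-\varphi(s-h)]+g\,\varphi(s),\label{phi}\\
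\varphi(\tfrac h2)=D(\tfrac h2)^{1/4}\exp\Big(-\int_0^{1/2}\log\lambda(h\theta)\,d\theta\Big).\label{phi0}
\end{gather}
The right side of (\ref{phi0}) is holomorphic and bounded for $|h|\le\delta N$, and equals $1$ at $h=0$. Substitute $\varphi=1+\sum h^j\varphi_j(s)$. The coefficient of $h^{j+1}$ in (\ref{phi}) determines $(1-r^2/\lambda^2)\varphi_j'$ from the earlier terms, and (\ref{phi0}) determines $\varphi_j(0)$. By Cauchy's estimates $\varphi_j=O(N^{-j})$, and $\varphi_j$ is homogeneous of degree $-j$ in $(s,X,\mu)$.

At $h=1$, the sum truncated at $j=K$ satisfies (\ref{phi}) up to $O(N^{-K-2})$ and (\ref{phi0}) up to $O(N^{-K-1})$. Its error $\epsilon_k$ at $s=k+\frac12$ therefore obeys
\[
|\epsilon_{k+1}-\epsilon_k|\le(1-\delta)|\epsilon_k-\epsilon_{k-1}|+CN^{-2}|\epsilon_k|+CN^{-K-2}.
\]
The first term on the right is absent for $k=0$, since $r(0)=0$. Hence $|\epsilon_{k+1}-\epsilon_k|\le CN^{-2}\max_{i\le k}|\epsilon_i|+CN^{-K-2}$, which gives $\epsilon_n=O(N^{-K-1})$.
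\end{proof}

\section{The Left Region for Small $\chi$}

Let $F_+=F(-n,x+\beta;1+\nu;c)$ and $F_-=F(-x,n+\beta;1-\nu;c)$. Pfaff's transformation and the usual hypergeometric forms of the Jacobi polynomial give
\begin{equation}\label{forms}
\begin{split}
(1-c)^n\pi_n(x)&=(-1)^n(\beta)_nF(-n,x+\beta;\beta;1-c)\\
&=n!\,P_n^{(\nu,\mu)}(1-2c)=x(x-1)\cdots(x-n+1)F_+ .
\end{split}
\end{equation}
The hypergeometric equation says that $u=c^{\pm\nu/2}(1-c)^{\mu/2}F_\pm$ satisfies
\begin{equation}\label{ode}
\big(2c(1-c)\partial_c\big)^2u=\big(P+c(1-c)\big)u .
\end{equation}
Regard $P$ as a function of $c$, and define $\Phi,\Theta,\rho_\pm$ by
\begin{equation}\label{Theta}
\Phi=(P/\nu^2)^{1/4},\qquad\Theta=\frac\nu2\int_0^c\Big(\frac{\Phi(c')^2}{1-c'}-1\Big)\frac{dc'}{c'},\qquad F_\pm=\frac{e^{\pm\Theta}\rho_\pm}{(1-c)^{\mu/2}\Phi},
\end{equation}
with $\Phi=1$ at $c=0$.

\begin{prop}\label{small}
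There is an absolute constant $\chi_0\in(0,1/16]$ such that, for $\chi<\chi_0$ and $|X|\le2N/3$,
\[
\rho_-=1+\E,\qquad\rho_+=1+\E+\frac{\gamma_k}{x-k}.
\]
Here $k$ is an integer nearest to $\re x$, and $\gamma_k$ is the residue of $\rho_+$ at $x=k$.
\end{prop}

\begin{proof}
We work in the larger disk $|X|\le3N/4$, where $|\nu|\asymp N$ and $\re\nu\le-N/4$. Put $c_1=N/(N+\mu)\le2$. For complex $|c|\le\delta c_1$, (\ref{P}) shows that $\Phi-1$ and $\Theta/\nu$ are $O(|c|/c_1)$. Hence $\kappa=ce^{2\Theta/\nu}$ is a conformal coordinate, whose range contains a disk $|\kappa|\le2R$ with $R\asymp c_1$. With $\vartheta=\kappa\,\partial_\kappa$, equation (\ref{ode}) becomes
\[
\vartheta^2\rho_\pm\pm\nu\vartheta\rho_\pm=\psi\rho_\pm,\qquad\rho_\pm(0)=1,\qquad\psi=\frac{c(1-c)}{4\Phi^4}+\frac{\vartheta^2\Phi}\Phi .
\]
The function $\psi$ is holomorphic and bounded in this disk, vanishes at $0$, and is homogeneous of degree $0$ in $(N,X,\mu)$. Since $c=\chi c_1$, we can choose $\chi_0$ so that $\chi<\chi_0$ implies $|\kappa|\le R/2$.

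Define $A_0=1$ and $\vartheta A_{j+1}=\psi A_j-\vartheta^2A_j$, $A_{j+1}(0)=0$. Each $A_j$ is bounded for $|\kappa|\le R$. The sum $\rho_\pm^K=\sum_{j\le K}(\pm\nu)^{-j}A_j$ satisfies the equation up to $O(N^{-K})$. Writing $\rho_\pm-\rho_\pm^K=\sum_{i\ge1}\epsilon_i\kappa^i$ and comparing coefficients, we get
\[
|\epsilon_i|R^i\le\frac C{i\,|i\pm\nu|}\Big(N^{-K}+\sum_{l<i}|\epsilon_l|R^l\Big).
\]
For the upper sign, assume that $\dist(x,\mathbb Z)\ge\frac12$. Then for either sign $\sum_i1/(i|i\pm\nu|)\le C$, so the last bracket is $O(N^{-K})$ for all $i$. Since $|i\pm\nu|\ge N/8$ for $i\le N/8$, we obtain, for $|\kappa|\le R/2$,
\begin{equation}\label{rho}
|\rho_\pm-\rho_\pm^K|\le CN^{-K}\sum_i\frac{2^{-i}}{i\,|i\pm\nu|}=O(N^{-K-1}).
\end{equation}
In particular (\ref{rho}) holds on the boundary of the unit square centered at $x=k$. Inside, $\rho_+^K$ is holomorphic in $x$ and $\rho_+$ has at most a simple pole at $k$. Integrating around the square gives $\gamma_k=O(N^{-K-1})$. The maximum principle, applied to $\rho_+-\rho_+^K-\gamma_k/(x-k)$, completes the proof.
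\end{proof}

\section{Two Ladders}

We embed $\pi_n$ in two sequences $u_s(t)$, $s=N,N+1,\dots$. In the formulas for $u_s$ we write $s=j+\frac12$. A dot denotes $\partial/\partial s$, and a subscript $t$ denotes $\partial/\partial t$.

{\it Ladder K.} Keep $X,\mu$ fixed, let $c=\tanh^2t$ with $\re t>0$, and put
\begin{gather*}
W=(X+s+\mu)\tanh t-(X-s)\coth t,\qquad a=2\sqrt{s(s+\mu)},\\
u_s=\big((\beta)_j/j!\big)^{1/2}c^{(x-j)/2+1/4}(1-c)^{\mu/2}F(-j,x+\beta;\beta;1-c).
\end{gather*}

{\it Ladder B.} Keep $\nu,\mu$ fixed and let $c=1/(1+e^{2t})$. With $S=2s+\nu+\mu$ and $b=(\nu^2-\mu^2)/S^2$, put
\begin{gather*}
W=S\Big(\frac{1+b}2-c\Big),\qquad a=\frac2S\sqrt{s(s+\mu)(s+\nu)(s+\nu+\mu)},\\
u_s=\Big(\frac{j!\,\Gamma(j+\nu+\beta)}{\Gamma(j+\nu+1)\Gamma(j+\beta)}\Big)^{1/2}c^{\nu/2}(1-c)^{\mu/2}P_j^{(\nu,\mu)}(1-2c).
\end{gather*}

All branches are continued from real $X$ and $t$. Let $Q=W^2-a^2$. By (\ref{P}), $Q=P/c$ in ladder K and $Q=P$ in ladder B, where $P$ is evaluated at level $s$. In both ladders $Q$ is quadratic in $s$, and
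\begin{equation}\label{Qs}
\dot Q=-2W_t,\qquad\text{that is,}\qquad W_t=a\dot a-W\dot W .
\end{equation}
Equation (\ref{ode}) becomes
\begin{equation}\label{ode2}
u_s''=(Q+q)u_s,\qquad q=-\frac{\ddot Q}8=\begin{cases}-(1-c)^2/(4c)&\text{in K},\\ c(1-c)&\text{in B}.\end{cases}
\end{equation}
With $W$ and $a$ evaluated at $s+\frac12$, we have the ladder relations
\begin{equation}\label{ladder}
u_s'=Wu_s-au_{s+1},\qquad u_{s+1}'=au_s-Wu_{s+1}.
\end{equation}
The first of these restates the classical identities
\begin{gather*}
(j+\beta)F_{j+1}=[j-x+c(x+\beta)]F_j-c(1-c)\partial_cF_j,\\
(2j+\nu+\mu+2)(1-y^2)P_j'=(j+\nu+\beta)\big\{[\nu-\mu+(2j+\nu+\mu+2)y]P_j-2(j+1)P_{j+1}\big\},
\end{gather*}
for $F_j=F(-j,x+\beta;\beta;1-c)$ and $P_j=P_j^{(\nu,\mu)}(y)$. The second follows from the first, because $Q+W_t$ at level $s+\frac12$ equals $Q+q$ at level $s$.

From now on we use ladder B for $X\in\Omega^+$, and ladder K for $X\in\Omega^-$ with $\chi\ge\chi_0$. Let $t^*$ be the real value of $t$ corresponding to the given $c$, and put $w=W/a$. In Lemmas \ref{init} and \ref{flow} the constants do not depend on $\varepsilon$.

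\begin{lem}\label{init}
There is an absolute constant $M\ge1$ such that $w(N,t^*)$ is within $C\varepsilon$ of $I:=[0,M]$. In ladder K, $t^*\ge2\sqrt{\chi_0}\,N/a(N)$. In ladder B, $\re X\ge N/4$ and $|\im X|\le C\varepsilon\re X$.
\end{lem}

\begin{proof}
In ladder K, $w=(m(N)-X)/(2r(N))$. On $\Sigma^-$ this lies between $0$ and $(1+\chi_0)/(2\sqrt{\chi_0})$, and $\ell\le Cr(N)$. Also $t^*\ge\sqrt c=2\sqrt\chi\,N/a(N)$.

In ladder B we first show that $W\ge0$ on $\Sigma^+$. If $\chi\ge\chi_0$, then $P\le0$ and $\nu-cS=(1-c)(X-m(N))\ge0$, so $2cSW=\nu^2-c^2S^2-P\ge0$. If $\chi<\chi_0$, then $S\le4(N+\mu)$, so $SW=N(N+\mu)+X(X+\mu)-cS^2\ge0$.

Every $X'\in\Sigma^+$ satisfies $X'\ge\max(N/2,\ell/4,c\mu)$, which gives the stated bounds on $X$. In the disk $|X-X'|\le\ell/8$ we have $|X|\asymp X'$, $|S|\asymp|X+\mu|\asymp X'+\mu$ and $|P|\le CN^2(1+\chi)$. Therefore
\[
|w^2-1|=\Big|\frac{S^2P}{4N(N+\mu)X(X+\mu)}\Big|\le C\Big(\frac N{N+\mu}+c\Big)\Big(1+\frac\mu{X'}\Big)\le C .
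\]
Cauchy's estimate in $X$ finishes the proof.
\end{proof}

\section{The Flow}

For $w=\cosh p\notin(-\infty,-1]$ let
\begin{equation}\label{f}
f(w)=\frac p{\sinh p}=\int_0^\infty\frac{d\theta}{w+\cosh\theta},\qquad\text{so that}\qquad(w^2-1)f'+wf=1 .
\end{equation}
The integral shows that on $[0,\infty)$ the function $f$ has negative derivative and $wf$ has positive derivative. Both equal $1$ at $w=1$. Hence the holomorphic functions
\[
f_1=\frac{(1+w)(1-f)}{w-1},\qquad f_2=\frac{wf-1}{w-1}
\]
are positive on $I$. For $\xi$ in the disk $\Delta=\{|\xi-t^*|<\varepsilon N/|a(N)|\}$, define $t_s(\xi)$ by
\begin{equation}\label{V}
\frac{dt_s}{ds}=V(s,t_s),\qquad V=\frac{f(w)}a,\qquad t_N=\xi .
\end{equation}
Write $w_s=w(s,t_s)$ and $L_s=\partial t_s/\partial\xi$. By (\ref{Qs}),
\begin{equation}\label{dw}
s\frac{dw_s}{ds}=-\Lambda\,(w_s-1),\qquad\Lambda=\frac{s\dot a}af_1+\frac{s(\dot a+\dot W)}af_2 .
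\end{equation}

\begin{lem}\label{flow}
If $\varepsilon$ is a small enough absolute constant, then $t_s(\xi)$ exists for all $s\ge N$ and $\xi\in\Delta$, and has the following properties.
\begin{enumerate}[(a)]
\item $\dist(w_s,I)\le C\varepsilon$ and $|w_s-1|\le C(N/s)^\delta$.
\item $|a(s)|\ge\delta s$. On the polydisk $|s'-s|\le\delta s$, $|t'-t_s|\le\delta s/|a(s)|$, the functions $a$ and $W$ are holomorphic, $|a(s')|\asymp|a(s)|$, and $|W|\le C|a(s)|$.
\item $L_s^2\,Q(s,t_s)=Q(N,\xi)$ and $|a(s)L_s|\ge\delta|a(N)|$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $\theta(s)=\varepsilon+\max_{N\le s'\le s}\dist(w_{s'},I)$, and suppose for the moment that $\theta=\theta(s)$ is below a small absolute constant. We claim that $|\dot W|\le C|a|/s$ on the polydisk, and that the coefficients of $f_1$ and $f_2$ in $\Lambda$ are within $C\theta$ of $[\frac12,C]$ and $[0,C]$ respectively.

In ladder K, $a\ge s$ is real and increasing, and $s\dot a/a\in[\frac12,2]$. Moreover $\re f(w)\ge\delta$ and $|\arg f(w)|\le C\theta$. By Lemma \ref{init} and (\ref{V}),
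\[
|\arg t_s|\le C\theta,\qquad\re t_s\ge\frac{\delta N}{a(N)}+\frac{\delta(s-N)}{a(s)}\ge\frac{\delta s}{a(s)} .
\]
The claim follows from $\dot W=2\coth2t$ and the bounds $|\coth2t|\le1+1/\re t$ and $|\coth2t-\coth(2\re t)|\le C|\im t|/(\re t)^2\cdot\re t$.

In ladder B, first let $\nu$ be real. Then $s+\nu\ge s/4$, and
\[
\frac{\dot a}a=\frac12\Big(\frac1s+\frac1{s+\nu+\mu}\Big)+\frac12\Big(\frac1{s+\mu}+\frac1{s+\nu}-\frac4S\Big)\in\Big[\frac1{2s},\frac Cs\Big].
\]
We also have $|b|<1$, $a\dot a=S(1-b^2)/2$, and
\[
a^2=\tfrac14S^2(1+b)^2-\nu^2=\tfrac14S^2(1-b)^2-\mu^2 .
\]
Hence $a\le S(1-|b|)/2$ and $\dot a\ge1+|b|$. In particular $a\ge\delta s$. Since $\dot W=1-b-2c=2W/S-2b$,
\[
\frac{s(\dot a+\dot W)}a=\frac{s(\dot a-2b)}a+\frac{2sw}S,
\]
which is nonnegative and bounded for $w\in I$. For complex $\nu$, Lemma \ref{init} shows that $S$ and $a$ differ from their values at $\re\nu$ by factors $1+O(\varepsilon)$, while $b$ and $s\dot a/a$ change by $O(\varepsilon)$. Finally, $c=(1+b)/2-aw/S$ is bounded, and it stays bounded on the polydisk because $c_t=-2c(1-c)$. Thus $|\dot W|\le C$ there, and the claim is proved.

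The assertions about $a$ in (b) are now clear from its definition. The bound on $W$ follows from the bound on $\dot W$ and Gronwall's inequality in $t$, applied to (\ref{Qs}). The same argument applies at the point $(N,t^*)$, so Cauchy's estimate gives $\theta(N)\le C\varepsilon$ for every $\xi\in\Delta$.

By the claim, $\re\Lambda\ge\delta$ and $|\im\Lambda|\le C\theta\re\Lambda$. Write $\int_N^s\Lambda\,ds'/s'=\Xi_1+i\Xi_2$, so that
\[
w_s-1=(w_N-1)e^{-\Xi_1-i\Xi_2}.
\]
The point $1+(w_N-1)e^{-\Xi_1}$ is within $C\varepsilon$ of $I$. Its distance from $w_s$ is at most $Ce^{-\Xi_1}|\Xi_2|\le C\int_N^s\theta e^{-\Xi_1}d\Xi_1$. Therefore
\[
\theta(s)\le C\varepsilon+C\int_N^s\theta\,e^{-\Xi_1}\,d\Xi_1 ,
\]
and Gronwall's inequality gives $\theta(s)\le C\varepsilon$. For small $\varepsilon$ our supposition thus holds for all $s$. This proves existence, (a) and (b).

For (c), we use $dL_s/ds=V_tL_s$ together with (\ref{Qs}) and (\ref{f}):
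\[
\frac d{ds}(L_s^2Q)=2L_s^2W_t\,[(w^2-1)f'+wf-1]=0 .
\]
Hence $(a(s)L_s)^2(w_s+1)=a(N)^2(w_N+1)e^{\Xi_1+i\Xi_2}$ wherever $w_N\ne1$. This extends to all of $\Delta$ by continuity, since $w_N$ is not constant. As $|w+1|\asymp1$ and $\Xi_1\ge0$, the lower bound follows.
\end{proof}

We now fix $\varepsilon$. The radius $\varrho=\varepsilon N/|a(N)|$ of $\Delta$ may be assumed less than $\pi/2$. We recall a consequence of Koebe's theorems \cite{Po}. If $G$ is univalent in $\Delta$ and omits the value $G_0$, then on the concentric disk $\frac12\Delta$
\begin{equation}\label{Koebe}
|G'|\le8|G-G_0|/\varrho,\qquad G''/G'=O(\varrho^{-1}),\qquad\{G,\xi\}=O(\varrho^{-2}),
\end{equation}
where $\{G,\xi\}$ is the Schwarzian derivative.

The flow map $t_s(\xi)$ is univalent. So is $c_s:=c(t_s(\xi))$. Indeed, two points with the same $c_s$ have values of $t_s$ that differ by a multiple of $i\pi$. Since $V$ has period $i\pi$, this difference is the same at $s=N$, where it must be zero. As $c_s$ omits $0$ and $1$, (\ref{Koebe}) applies to
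\[
L_s^2q=-\frac{(c_s')^2}{16c_s^2}\quad\text{in K},\qquad L_s^2q=\frac{(c_s')^2}{4c_s(1-c_s)}\quad\text{in B}.
\]
Thus, on $\frac12\Delta$,
\begin{equation}\label{Sch}
L_s'/L_s=O(\varrho^{-1}),\qquad L_s^2q-\tfrac12\{t_s,\xi\}=O(\varrho^{-2}).
\end{equation}

\section{The Confluent Limit}

Put
\[
U_s(\xi)=L_s^{-1/2}u_s(t_s(\xi)),\qquad Z_s=\big(U_s,\ U_s'/a(N)\big)^{\mathsf T}\Big|_{\xi=t^*}.
\]
To obtain all orders at once, we again introduce a step length $h$.

\begin{lem}\label{step}
There is a matrix $T(s,h)$, holomorphic for $|h|\le\delta N$ and for $s$ in the disks $|s-s_0|\le\delta s_0$, $s_0\ge N$, such that
\[
Z_{s+1}=T(s,1)Z_s\quad(s=N,N+1,\dots),\qquad T(s,h)=\mathrm{Id}+O(h^2/s^2).
\]
It is homogeneous of degree $0$ in $(s,h,N,X,\mu)$.
\end{lem}

\begin{proof}
By Lemma \ref{flow}(a),(b), $V$ is holomorphic and $O(1/|a|)$ on a smaller polydisk, and $V_t=O(1/s)$ there. Hence $t_s$ continues holomorphically to the stated disks, and Lemma \ref{flow}(c) and (\ref{Sch}) remain valid. Put $\sigma=s+h/2$. Let $\Pi$ be the propagator from $\theta=-\frac12$ to $\theta=\frac12$ of
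\[
\frac{d\mathbf y}{d\theta}=\tau\begin{pmatrix}\omega&-1\\1&-\omega\end{pmatrix}\mathbf y,\qquad\tau=a(\sigma)V(\sigma+h\theta,t_{\sigma+h\theta}),\quad\omega=\frac{W(\sigma,t_{\sigma+h\theta})}{a(\sigma)}.
\]
For $h=1$, (\ref{ladder}) says that $\mathbf y=(u_s,u_{s+1})^{\mathsf T}$, evaluated at $t_{\sigma+\theta}$, is a solution.

For fixed $\sigma$, the matrix $\Pi$ is holomorphic and bounded in $|h|\le\delta|\sigma|$. We compute its first two Taylor coefficients, evaluating everything at $(\sigma,t_\sigma)$. Let
\[
B=\begin{pmatrix}w&-1\\1&-w\end{pmatrix},\qquad\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Since $B^2=\sinh^2p\cdot\mathrm{Id}$, at $h=0$ we get $\Pi=e^{fB}=w\,\mathrm{Id}+B$. The first-order change in the coefficient matrix is $h\theta(\tau_1B+f\omega_1\sigma_3)$, where $\tau_1$ is a scalar and $\omega_1=W_tf/a^2$. Multiples of $B$ contribute nothing, because $\int\theta\,d\theta=0$. For $w\ne1$ write $\sigma_3=wB/(w^2-1)+\hat B$; then $B\hat B=-\hat BB=\sigma_1$. The contribution of $\hat B$ is
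\[
hf\omega_1\int_{-1/2}^{1/2}\theta e^{-2\theta fB}d\theta\;\hat B=h\omega_1\frac{\sinh p-p\cosh p}{2p\sinh^2p}\,\sigma_1=\frac{h\omega_1f'}{2f}\,\sigma_1=\frac{hV_t}2\,\sigma_1 .
\]
By continuity this also holds at $w=1$. Consequently
\[
\Pi_{21}=1+\tfrac12hV_t+O(h^2/s^2),\qquad\Pi_{22}=O(h^2/s^2).
\]
On the other hand, $dL_s/ds=V_tL_s$ gives $(L_{s+h}/L_s)^{1/2}=1+\frac12hV_t+O(h^2/s^2)$. Define
\begin{align*}
\alpha_2&=-(L_sL_{s+h})^{-1/2}\,\Pi_{22}/a(\sigma),\\
\alpha_1&=\Big(\frac{L_s}{L_{s+h}}\Big)^{1/2}\Big(\Pi_{21}+\Pi_{22}\frac{W(\sigma,t_s)}{a(\sigma)}\Big)-1+\frac{h\alpha_2L_s'}{2L_s},\\
\Psi&=Q(N,\xi)+h^2\big(L_s^2q-\tfrac12\{t_s,\xi\}\big).
\end{align*}
For $h=1$, the first relation in (\ref{ladder}) gives $U_{s+1}=(1+\alpha_1)U_s+\alpha_2U_s'$, while (\ref{ode2}) and Lemma \ref{flow}(c) give $U_s''=\Psi U_s$. We may therefore take
\[
T=\begin{pmatrix}1+\alpha_1&a(N)\alpha_2\\(h\alpha_1'+\alpha_2\Psi)/a(N)&1+\alpha_1+h\alpha_2'\end{pmatrix}_{\xi=t^*}.
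\]
Note that $|h|/\varrho\le C|a(N)|$. By Lemma \ref{flow}(c) and (\ref{Sch}), on $\frac12\Delta$ both $\alpha_1$ and $a(N)\alpha_2$ are $O(h^2/s^2)$, and $\Psi=O(|a(N)|^2)$. Cauchy's estimate in $\xi$ bounds the remaining terms. Homogeneity is evident from the construction.
\end{proof}

We next identify the limit of $U_s$. Fix the parameters and let $s\to\infty$. By Lemma \ref{flow}(a), $V=1/(2s)+O(s^{-1-\delta})$ in ladder K and $V=1/s+O(s^{-1-\delta})$ in ladder B. So the following limits exist, locally uniformly in $\xi$ and $X$:
\begin{equation}\label{lim}
\begin{aligned}
&\text{K:}&\eta&=\lim\big(t_s-\tfrac12\log4s\big),&\qquad\zeta&:=e^{-2\eta}=\lim s(1-c_s);\\
&\text{B:}&\eta&=\lim\big(t_s-\log2s\big),&z&:=e^{-\eta},\quad z^2=\lim4s^2c_s .
\end{aligned}
\end{equation}
By (\ref{P}) and Lemma \ref{flow}(c),
\begin{equation}\label{Liou}
(\eta')^2\wt P=Q(N,\xi),\qquad\wt P=\begin{cases}(\zeta-\mu)^2-4X\zeta&\text{in K},\\ \nu^2-z^2&\text{in B}.\end{cases}
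\end{equation}
Thus $\eta$ is not constant. By Hurwitz's theorem $\eta$ is univalent in $\Delta$, and so is $\zeta$ (or $z^2$), which omits $0$. From (\ref{Koebe}) and (\ref{Liou}), at $\xi=t^*$,
\begin{equation}\label{eta}
\frac{\eta''}{a(N)\eta'}=O\Big(\frac1N\Big),\qquad\Big|\frac{\eta'}{a(N)}\Big|\le\frac C{N+|\wt P|^{1/2}} .
\end{equation}
Termwise passage to the limit in the hypergeometric series shows that $u_s(t_s)\to u_\infty$ locally uniformly in $\xi$. In ladder B, $u_\infty=J_\nu(z)$. In ladder K, after Kummer's transformation, $u_\infty=\Gamma(\beta)^{1/2}v(\zeta)$, where
\begin{equation}\label{v}
v(\zeta)=\zeta^{\mu/2}e^{-\zeta/2}\,{}_1F_1(-x;\beta;\zeta)/\Gamma(\beta).
\end{equation}

\begin{prop}\label{conf}
With all quantities evaluated at $\xi=t^*$,
\[
u_N=(\eta')^{-1/2}\Big\{u_\infty\,(1+\E)+\frac{du_\infty/d\eta}{N+|\wt P|^{1/2}}\,\E\Big\}.
\]
\end{prop}

\begin{proof}
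Since $T(s,1)=\mathrm{Id}+O(s^{-2})$, the limit $R(s)=\lim_{j\to\infty}[T(s+j,1)\cdots T(s,1)]^{-1}$ exists. It satisfies $R(s+1)=T(s,1)R(s)$, $R(\infty)=\mathrm{Id}$ and $Z_N=R(N)Z_\infty$.

Write $T=\mathrm{Id}+\sum_{j\ge2}h^jT_j(s)$, where $T_j=O(s^{-2}N^{2-j})$. Define $R_0=\mathrm{Id}$ and
\[
R_k'=\sum_{j=2}^{k+1}\Big(T_jR_{k+1-j}-\frac1{j!}R_{k+1-j}^{(j)}\Big),\qquad R_k(\infty)=0 .
\]
Induction and Cauchy's estimates give $R_k=O(s^{-1}N^{1-k})$, and $R_k$ is homogeneous of degree $-k$. Let $R^K(s)=\sum_{k\le K}h^kR_k(s)$. The defect $R^K(s+h)-T(s,h)R^K(s)$ vanishes to order $K+2$ at $h=0$, and is $O(N^2/s^2)$ for $|h|\le\delta N$. So it is $O(s^{-2}N^{-K})$ at $h=1$. Summing over $s=N,N+1,\dots$ gives $R(N)=\sum_{k\le K}R_k(N)+O(N^{-K-1})$.

Thus the entries of $R(N)-\mathrm{Id}$ are of type $\E$. It remains to insert $U_N=u_N$ and $U_\infty=(\eta')^{-1/2}u_\infty$ in the first row of $Z_N=R(N)Z_\infty$, and to use (\ref{eta}).
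\end{proof}

The arguments $\zeta$ and $z$ can be found without solving (\ref{V}).

\begin{prop}\label{action}
At $\xi=t^*$, the functions $\zeta$ and $z$ are holomorphic in $X$ on $\Omega^-$ and $\Omega^+$ respectively. They are the analytic continuations of the real solutions of
\begin{align}
\int_{\zeta_-}^\zeta\sqrt{4Xy-(y-\mu)^2}\,\frac{dy}y&=\int_c^{c_+}\frac{\sqrt{-P(c')}}{c'(1-c')}\,dc',&&X_-<X<m(N),\label{zeta}\\
\sqrt{z^2-\nu^2}-\nu\arccos\frac\nu z&=\int_{c_-}^c\frac{\sqrt{-P(c')}}{2c'(1-c')}\,dc',&&m(N)<X<X_+ .\label{z}
\end{align}
Here $c_-<c_+$ are the zeros of $P$ as a polynomial in $c$, and $\zeta_\pm=(\sqrt{X+\mu}\pm\sqrt X)^2$. The solutions are those with $\zeta_-\le\zeta\le\zeta_+$ and $z\ge\nu$.
\end{prop}

\begin{proof}
Holomorphy follows from (\ref{lim}). On the stated intervals the flow is real, and $-1<w_s<1$ by (\ref{dw}). At level $s$, the polynomial $P$ is negative at $c_s$ and nonnegative at $c=0$ and $c=1$. So it has a zero on each side of $c_s$. Let $\bar t\in(t_s,\infty]$ correspond to the zero that lies in the direction of increasing $t$. Beyond $\bar t$ we have $w^2\ge1$, and $w(s,\infty)\ge1$. Hence $w(s,\bar t)=1$. By (\ref{Qs}) and (\ref{V}),
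\[
\frac d{ds}\int_{t_s}^{\bar t}\sqrt{-Q}\,dt=\int_{w_s}^1\frac{dw}{\sqrt{1-w^2}}-\sqrt{1-w_s^2}\,f(w_s)=0 .
\]
In the variable $c'$, this conserved integral is $\int\sqrt{-P}\,dc'/(2c'(1-c'))$, taken between $c_s$ and $c_+$ in K, and between $c_-$ and $c_s$ in B. Substitute $1-c'=y/s$ in K and $c'=y^2/(4s^2)$ in B, and let $s\to\infty$.
\end{proof}

\section{Main Theorem}

We use the notation of Section 2, and put
\[
\mathcal N=\sqrt{n!\,\Gamma(n+\beta)}\;c^{-\nu/2}(1-c)^{-n-\mu/2}.
\]

\begin{thm}\label{main}
There are positive absolute constants $n_0,\chi_0,\varepsilon$ such that the following formulas hold for all $n\ge n_0$, $\beta>0$, $0<c<1$ and $x\in\mathbb C$. Each $\E$ is $O(1/n)$ and has a complete expansion (\ref{E}), with constants independent of $x$, $\beta$ and $c$.
\begin{enumerate}[(i)]
\item Let $X\in\Omega^\infty$, $\lambda=\lambda(N)$ and $y=N/((1-c)\lambda)$. With principal values of the powers,
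\begin{equation}\label{T1}
\pi_n(x)=\frac{\lambda^ne^{-N}(1+y)^X}{(1+cy)^{X+\mu}\sqrt{1-\chi y^2}}\,(1+\E).
\end{equation}
\item Let $X\in\Omega^+$, let $z$ be given by (\ref{z}), and let $\wt P=\nu^2-z^2$. Then
\begin{equation}\label{T2}
\pi_n(x)=\mathcal N\Big(\frac{\Gamma(x+1)}{\Gamma(x+\beta)}\Big)^{1/2}\Big(\frac{\wt P}P\Big)^{1/4}\Big\{J_\nu(z)(1+\E)+\frac{zJ_\nu'(z)}{N+|\wt P|^{1/2}}\,\E\Big\}.
\end{equation}
\item Let $X\in\Omega^-$ and $\chi\ge\chi_0$. Let $\zeta$ be given by (\ref{zeta}), let $v$ be given by (\ref{v}), and let $\wt P=(\zeta-\mu)^2-4X\zeta$. Then
\begin{equation}\label{T3}
\pi_n(x)=(-1)^n\mathcal N\Big(\frac{\wt P}P\Big)^{1/4}\Big\{v(\zeta)(1+\E)+\frac{\zeta v'(\zeta)}{N+|\wt P|^{1/2}}\,\E\Big\}.
\end{equation}
\item Let $X\in\Omega^-$ and $\chi<\chi_0$. Let $\Phi,\Theta$ be given by (\ref{Theta}), and let $k$ be an integer nearest to $\re x$. Then
\begin{equation}\label{T4}
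\pi_n(x)=\frac{x(x-1)\cdots(x-n+1)\,e^\Theta}{(1-c)^{n+\mu/2}\,\Phi}\Big\{1+\E+\frac{\gamma_k}{x-k}\Big\},
\end{equation}
where $\gamma_k=0$ for $k<0$, and
\[
\gamma_k=-\frac{n!\,\Gamma(n+\beta)\,c^{n-k}\,e^{-2\Theta}|_{x=k}}{k!\,\Gamma(k+\beta)\,(n-k)!\,(n-k-1)!}\,(1+\E)\qquad\text{for }k\ge0 .
\]
\end{enumerate}
In (ii) and (iii), $\wt P/P$ is holomorphic and has no zeros, and the branches are those that are positive for real $X$. In (iv) the value at $x=k$ is understood as a limit.
\end{thm}

\begin{proof}
For (i), let $|X|$ be large and put $y(s)=s/((1-c)\lambda(s))$. Then
\[
\int_0^s\log\lambda\,ds'=s\log\lambda-s+X\log(1+y)-(X+\mu)\log(1+cy).
\]
Indeed, both sides vanish at $s=0$. The quadratic equation for $\lambda$ says that the right side is stationary in $\lambda$, so its derivative in $s$ is $\log\lambda$. Since $r(N)^2/\lambda^2=\chi y^2$, Proposition \ref{outer} gives (\ref{T1}) by analytic continuation of the main term.

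To see that principal values apply throughout, note that $y$ is nonreal when $X$ is nonreal, and that $\chi|y|^2<1$. The equality $y=-1$ would force $X=0$ and $\chi<1$. The equality $cy=-1$ would force $X=-\mu\in(0,1)$ and $\chi<1$. In both cases $X\in\Sigma$. So $1+y$ and $1+cy$ stay positive on the two real rays outside $\Sigma$.

Parts (ii) and (iii) follow from (\ref{forms}), the definitions of $u_N$, and Proposition \ref{conf}. Here we use (\ref{Liou}), which gives $(\eta')^{-2}=\wt P/P$ in ladder B and $(\eta')^{-2}=c\wt P/P$ in ladder K.

Formula (\ref{T4}) follows from (\ref{forms}) and Proposition \ref{small}. The terminating series $F_+$ has no pole at negative integers $x$. At $x=k\in\{0,\dots,n-1\}$, summing the residues of its terms gives
\[
\operatorname*{Res}_{x=k}F_+=-\frac{n!\,\Gamma(n+\beta)\,c^{n-k}}{k!\,\Gamma(k+\beta)\,(n-k)!\,(n-k-1)!}\,F_-\big|_{x=k}.
\]
The value of $\gamma_k$ now follows from (\ref{Theta}) and $\rho_-=1+\E$.
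\end{proof}

\begin{rem}\rm
The derivative terms in (\ref{T2}) and (\ref{T3}) play the role of the $\mathrm{Ai}'$ term in an Airy-type expansion, and cannot be absorbed near the zeros. The equation for $u_\infty$ is $d^2u_\infty/d\eta^2=\wt Pu_\infty$, so the derivative is divided by at least the local wave number $|\wt P|^{1/2}$. The error is thus $O(1/n)$ times the local amplitude of the approximant.
\end{rem}

\begin{rem}\rm
The order $1/n$ is attained. Take $X=2N$ and let $c\to0$, so that $\pi_n(x)\to\Gamma(x+1)/\Gamma(\nu+1)$. Stirling's series then gives $\E=-5/(48N)+O(N^{-2})$ in (\ref{T1}). We have not computed numerical values of the absolute constants.
\end{rem}

\section{Comparison with Earlier Results}

Fix $\beta$ and $c$, and put $x=n\mathsf z-\beta/2$ as in \cite{WW1,WW2}. Then $\chi\to c$, and $X_\mp/n$ tend to the turning points $\mathsf a=(1-\sqrt c)/(1+\sqrt c)$ and $\mathsf b=1/\mathsf a$ of those papers. In the outer region,
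\[
\lambda(s)=n\lambda_0\Big(\frac{s+\mu/2}n\Big)\big(1+O(n^{-2})\big),\qquad\lambda_0(t)=\Big(\frac{\sqrt{\mathsf z-\mathsf at}+\sqrt{\mathsf z-\mathsf bt}}2\Big)^2 .
\]
Proposition \ref{outer} therefore gives
\[
\pi_n(n\mathsf z-\beta/2)=n^n\exp\Big(n\int_0^1\log\lambda_0(t)\,dt\Big)\frac{\mathsf z^{(1-\beta)/2}\lambda_0(1)^{\beta/2}}{(\mathsf z-\mathsf a)^{1/4}(\mathsf z-\mathsf b)^{1/4}}\big[1+O(1/n)\big].
\]
The integral is the $g$-function of \cite{WW1}, since the equilibrium measure is the average of the arcsine measures of the intervals $[\mathsf at,\mathsf bt]$. So this is part (i) of the main theorem of \cite{WW1}.

Even for fixed parameters, Theorem \ref{main} adds to the earlier results. The formulas of \cite{WW1,WW2} are leading approximations, and the complete expansions of \cite{JW} require $x/n$ to stay in a compact subset of $(0,\infty)$. Here the expansions are complete in the whole plane, including the origin. Moreover, at the nodes inside the saturated interval, part (ii) of the theorem of \cite{WW1} gives only an upper bound, whereas (\ref{T3}) and (\ref{T4}) retain their main terms.

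The change from Airy functions to Bessel and Kummer functions is forced by the uniformity. If $x,\beta$ are fixed and $n(1-c)\to\zeta$, then $M_n(x;\beta,c)\to{}_1F_1(-x;\beta;\zeta)$. If $\nu,\beta$ are fixed and $4n^2c\to z^2$, then the normalized polynomial $u_N$ of ladder B tends to $J_\nu(z)$. Any result that is uniform in $c$ must reproduce both limits.

\end{document}
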